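\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\pto}{\to_\star}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\Loop}{\mathsf{loop}}
\newcommand{\merid}{\mathsf{merid}}
\newcommand{\Kr}{\widetilde{K}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{Synthetic Cohomology Rings via Products of Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph*{Abstract:}
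Ljungström and Mörtberg proved in Homotopy Type Theory (HoTT) that the cup
product on Eilenberg-MacLane spaces, with arbitrary coefficients, obeys the
laws of a graded commutative ring. We give a simpler proof. An induction
principle reduces the multiplicative laws to elements
$t_1\wedge\dots\wedge t_n\wedge g$, where the $t_i$ range over the circle and
$g$ is a coefficient. On these elements the cup product is concatenation.
Associativity is then immediate, and the sign in graded commutativity comes from
expanding $(s+t)\wedge(s+t)\wedge x=0$. The proof is constructive and assumes
only general results from the HoTT Book. It uses neither smash products nor the
equivalence $K(G,n)\simeq\Omega K(G,n+1)$, and no equation between $2$-paths has
to be checked.

\section{Introduction}
\label{sec:intro}

In HoTT, a cohomology class of a type $X$ is represented by a map from $X$ to an
Eilenberg-MacLane space $K(G,n)$, as constructed by Licata and
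Finster~\cite{LF14}. The ring laws for cohomology therefore come down to
constructing paths in these spaces. The main difficulty is coherence: induction
on two or three such spaces at once produces squares and cubes of paths, and the
sign in graded commutativity has to be extracted from them.

Brunerie~\cite{Brunerie16} defined the integral cup product using smash
products. Brunerie, Ljungström and Mörtberg~\cite{BLM} replaced this by a
recursive definition and formalised the ring laws. Ljungström and
Mörtberg~\cite{LM} then treated arbitrary coefficients. Their main theorem,
which is spread over Sections~3 and~4 of their paper, is as follows. We write
$\phi_*$ for the map of Eilenberg-MacLane spaces induced by a homomorphism
$\phi$, and $\sigma:K(G,n)\to\Omega K(G,n+1)$ for the suspension map.

\begin{theorem}\label{thm:main}
Let $G,G_1,G_2,G_3$ be abelian groups, $R$ a ring and $n,m,k\geq 0$.
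\begin{enumerate}[(i)]
\item $K(G,n)$ has an addition and a negation satisfying the abelian group laws,
  with the basepoint $0$ as unit.
\item There are products
  $\smile\,:K(G_1,n)\times K(G_2,m)\to K(G_1\otimes G_2,n+m)$, given by
  $\otimes$ when $n=m=0$, such that for all $x,x':K(G_1,n)$, $y,y':K(G_2,m)$ and
  $z:K(G_3,k)$ we have
  \begin{align}
    0\smile y&=0=x\smile 0, \label{law:zero}\\
    \Omega((-)\smile y)(\sigma x)&=\sigma(x\smile y), \label{law:loop}\\
    (x+x')\smile y&=x\smile y+x'\smile y, \label{law:left}\\
    x\smile(y+y')&=x\smile y+x\smile y', \label{law:right}\\
    x\smile(y\smile z)&=\alpha_*((x\smile y)\smile z), \label{law:assoc}\\
    x\smile y&=(-1)^{nm}\,\tau_*(y\smile x). \label{law:comm}
  \end{align}
  Here $\alpha$ and $\tau$ are the associator and the symmetry of $\otimes$.
\item The induced products $K(R,n)\times K(R,m)\to K(R,n+m)$ are distributive,
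  associative and unital. They are graded commutative if $R$ is commutative.
\item For every type $X$, the cohomology $H^*(X,R)$ is a graded ring. It is
  graded commutative if $R$ is commutative.
\end{enumerate}
\end{theorem}

The equations in (i)--(iii) are untruncated paths. We prove the theorem in this
form, for the same spaces and the same operations as in~\cite{LM}, without using
any lemma of that paper.

The idea is to regard the loop $\sigma x$ as a map $t\mapsto t\wedge x$ out of
the circle. Applying $\wedge$ twice then gives a function of two ordinary
variables, where applying $\sigma$ twice would give a $2$-path. Variables can be
exchanged, added and set equal to each other with no path algebra. The proof has
three steps.
\begin{itemize}
\item In Section~\ref{sec:monomials} we show that two functions of the right
  degree, each vanishing when any argument is $0$, are equal once they agree on
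  \emph{monomials} $t_1\wedge\dots\wedge t_n\wedge g$.
\item In Section~\ref{sec:group} we construct addition and show that $\wedge$ is
  bilinear and that $t\wedge t\wedge x=0$. As in an exterior algebra, it follows
  that the circle variables anticommute.
\item In Sections~\ref{sec:cupgroup} and~\ref{sec:cupring} we construct the cup
  product, which concatenates monomials, and read off its laws.
\end{itemize}
Section~\ref{sec:cohomology} passes to cohomology, and Section~\ref{sec:related}
compares the argument with earlier ones.

\section{Background and notation}
\label{sec:background}

We work informally in the type theory of the HoTT Book~\cite{HoTT13}. Every
basepoint is written $0$, including that of the circle $\Sone$, whose generating
loop is $\Loop$. The type $X\pto M$ of pointed maps is pointed by the constant
map. By an \emph{H-space} we mean a pointed type $M$ with an operation $+$ and
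homotopies $0+u=u$ and $u+0=u$. No coherence between these is assumed. We use
the following results from~\cite{HoTT13}.
\begin{enumerate}[(B1)]
\item Let $d\geq 0$ and $k\geq -1$. If $X$ is pointed and $(d-1)$-connected and
  $M$ is a pointed $(k+d)$-type, then $X\pto M$ is a $k$-type (Lemmas~7.5.11
  and~8.6.1).
\item Let $c\geq 0$, let $X$ be pointed and $c$-connected, and let $M$ be a
  $2c$-type. Given $f,g:X\to M$ with $f(0)=g(0)$, there is $h:X\times X\to M$
  with $h(x,0)=f(x)$ and $h(0,x)=g(x)$ (Lemma~8.6.2).
\item The suspension of a $c$-connected type is $(c+1)$-connected
  (Theorem~8.2.1).
\item The circle is an H-space (Lemma~8.5.8).
\end{enumerate}

\begin{definition}[Reduced functions]
Let $X_1,\dots,X_r$ and $M$ be pointed types. A function
$F:X_1\times\dots\times X_r\to M$ is \emph{reduced} if it comes with a homotopy
$F(x_1,\dots,x_{i-1},0,x_{i+1},\dots,x_r)=0$ for each $i$.
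\end{definition}

These $r$ homotopies need not be compatible with each other. The next lemma is
the reason that this causes no trouble. It is due to Cavallo for homogeneous
types (see~\cite{LM}) and was extended to H-spaces in~\cite{BCFR}.

\begin{lemma}\label{lem:cavallo}
Let $X$ be a pointed type and $M$ an H-space. Two pointed maps $X\pto M$ with
homotopic underlying functions are equal. Consequently, $X\pto M$ is an H-space
under pointwise addition.
\end{lemma}
\begin{proof}
For $\gamma:\Omega M$ and $u:M$, let $\gamma_u:u=u$ be $\ap_{(-)+u}(\gamma)$
conjugated by the unit law $0+u=u$. Since $(-)+0$ is an equivalence, so is
$\gamma\mapsto\gamma_0$.

Take $(f,p),(g,q):X\pto M$ and a homotopy $h$ from $f$ to $g$. Because
$p:f(0)=0$, the map $\gamma\mapsto\gamma_{f(0)}$ is also an equivalence, so we
can choose $\gamma$ with $\gamma_{f(0)}=p\cdot q^{-1}\cdot h(0)^{-1}$. The
homotopy $h'(x):=\gamma_{f(x)}\cdot h(x)$ satisfies $h'(0)\cdot q=p$, and hence
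identifies $(f,p)$ with $(g,q)$. For the last claim, a pointwise sum is pointed
since $0+0=0$, and the unit laws hold for the underlying functions.
\end{proof}

For $f:\Sone\pto M$, put $\partial f:=\Omega f(\Loop)$. By the universal property
of the circle, $\partial$ is an equivalence $(\Sone\pto M)\simeq\Omega M$.

\begin{lemma}\label{lem:circle}
Let $M$ be an H-space and $f,g:\Sone\pto M$.
\begin{enumerate}[(a)]
\item The underlying functions of $f$ and $g$ are homotopic if and only if
  $\partial f=\partial g$.
\item $\partial(f+g)=\partial f\cdot\partial g$.
\item If $F:\Sone\times\Sone\to M$ is reduced, then $F(t,t)=0$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:cavallo}. In particular, $\partial f$ does
not depend on the path by which $f$ is pointed. For any
$F:\Sone\times\Sone\to M$ and $p:s=s'$, path induction gives
$\ap_{t\mapsto F(t,t)}(p)=\ap_{F(-,s)}(p)\cdot\ap_{F(s',-)}(p)$. If $F(0,0)=0$,
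we take $p:=\Loop$ and conjugate to obtain
\[
  \partial(t\mapsto F(t,t))=\partial(F(-,0))\cdot\partial(F(0,-)).
\]
For (b), let $F(s,t):=f(s)+g(t)$. By (a), the two factors are $\partial f$ and
$\partial g$. For (c), both factors are $\refl$ by (a), so a second use of (a)
shows that $t\mapsto F(t,t)$ is homotopic to the zero function.
\end{proof}

\section{Eilenberg-MacLane spaces}
\label{sec:EM}

All coefficient groups are abelian. We use the variant in~\cite{LM} of the
construction in~\cite{LF14}.

\begin{definition}[Eilenberg-MacLane spaces]
Let $\Kr(G,1)$ be the higher inductive type generated by a point $0$, loops
$\ell(g):0=0$ for $g:G$, and $2$-paths $\ell(g+g')=\ell(g)\cdot\ell(g')$. For
$n\geq1$, let $\Kr(G,n+1):=\Sigma\Kr(G,n)$, pointed by its north pole, and let
$K(G,n):=\lVert\Kr(G,n)\rVert_n$. Finally, let $K(G,0):=G$.
\end{definition}

The type $\Kr(G,1)$ is connected, so by (B3) each $K(G,n)$ is an
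$(n-1)$-connected $n$-type. The pointed map $\sigma:K(G,n)\pto\Omega K(G,n+1)$ is
given by
\[
  \sigma g:=\ap_{|-|}(\ell(g))\quad(n=0),\qquad
  \sigma|x|:=\ap_{|-|}\bigl(\merid(x)\cdot\merid(0)^{-1}\bigr)\quad(n\geq1).
\]
It is a homomorphism when $n=0$. In terms of $\sigma$, the elimination rules read
as follows.

\begin{lemma}\label{lem:elim}
Let $n\geq 0$.
\begin{enumerate}[(a)]
\item Let $P$ be a family of $n$-types over $K(G,n+1)$. If $p:P(0)$ is fixed by
  transport along $\sigma x$ for every $x$, then $p$ extends to a section of $P$.
\item Let $M$ be a pointed $(n+1)$-type and let $f:K(G,n)\pto\Omega M$ be a map,
  assumed to be a homomorphism if $n=0$. There is $F:K(G,n+1)\pto M$ with
  $\Omega F(\sigma x)=f(x)$ for all $x$. Any two such maps have homotopic
  underlying functions.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to define the section and the map on $\Kr(G,n+1)$. For $n=0$ we use
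its induction and recursion principles. The $2$-path constructors impose no
condition in (a), since $P$ is a family of sets.

Let $n\geq1$. In (a), send the north pole to $p$ and the south pole to the
transport of $p$ along $\merid(0)$. By hypothesis, transport along any other
meridian gives the same result. In (b), send both poles to $0$ and $\merid(x)$ to
$f|x|$. Then $\Omega F(\sigma|x|)=f|x|\cdot f(0)^{-1}=f|x|$, which suffices by
truncation induction.

For uniqueness, apply (a) to $P(u):=(F(u)=F'(u))$ and the path $p:F(0)=0=F'(0)$.
The equation $\Omega F(\sigma x)=\Omega F'(\sigma x)$ says exactly that $p$ is
fixed by transport along $\sigma x$.
\end{proof}

\subsection{Monomials}
\label{sec:monomials}

\begin{definition}[Monomials]
For $x:K(G,n)$, let $(-)\wedge x:\Sone\to K(G,n+1)$ send $0$ to $0$ and $\Loop$
to $\sigma x$. For $\bt=(t_1,\dots,t_n):(\Sone)^n$ and $g:G$, we call
\[
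  \bt\wedge g:=t_1\wedge(t_2\wedge\dots(t_n\wedge g)\dots):K(G,n)
\]
a \emph{monomial}. The operation $\wedge$ always associates to the right.
\end{definition}

Since $\sigma 0=\refl$, the function $(t,x)\mapsto t\wedge x$ is reduced. For any
pointed map $F$ out of $K(G,n+1)$, we have
\begin{equation}\label{eq:partial}
  \partial(t\mapsto F(t\wedge x))=\Omega F(\sigma x).
\end{equation}
We assign \emph{degree} $1$ to $\Sone$ and degree $n$ to $K(G,n)$, so that a
space of degree $e$ is $(e-1)$-connected. A \emph{product of degree $d$} is a
finite, possibly empty, product of such spaces whose degrees sum to $d$.

\begin{proposition}\label{prop:principle}
Let $M$ be an H-space and $Z$ a product of degree $d$.
\begin{enumerate}[(a)]
\item If $M$ is a $(d-1)$-type, every reduced function $Z\to M$ is homotopic to
  $0$.
\item If $M$ is an $(n+1+d)$-type, two reduced functions
  $F,F':K(G,n+1)\times Z\to M$ are homotopic provided that
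  $F(t\wedge x,z)=F'(t\wedge x,z)$ for all $t,x,z$.
\item Let $M$ be an $(n+1+d)$-type and let $h:\Sone\times K(G,n)\times Z\to M$ be
  reduced. If $n=0$, assume that $h$ is additive in its second argument. Then
  there is a reduced $F:K(G,n+1)\times Z\to M$ with $F(t\wedge x,z)=h(t,x,z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We induct on the number of factors of $Z$, for all $M$ at once. Suppose that
there are none. In (a), $M$ is a proposition. In (b), Lemma~\ref{lem:circle}(a)
and~\eqref{eq:partial} give $\Omega F(\sigma x)=\Omega F'(\sigma x)$, and we
apply the uniqueness in Lemma~\ref{lem:elim}(b). In (c), let
$f(x):=\partial(h(-,x))$. By Lemma~\ref{lem:circle}(a,b), this map is pointed,
and it is a homomorphism if $n=0$. Lemma~\ref{lem:elim}(b) gives $F$ with
$\Omega F(\sigma x)=f(x)$. Then $F(t\wedge x)=h(t,x)$ by~\eqref{eq:partial} and
Lemma~\ref{lem:circle}(a).

Now let $Z=Z'\times X$, where the factor $X$ has degree $e$. Currying the last
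argument turns reduced functions into $M$ into functions into $M':=(X\pto M)$.
This type is an H-space, and by (B1) its truncation level is $e$ lower than that
of $M$. By Lemma~\ref{lem:cavallo}, equations in $M'$ can be checked pointwise.
Hence the curried functions are reduced and inherit the hypotheses of (b) and
(c). Apply the induction hypothesis to $Z'$ and $M'$, and uncurry. In (c), the
resulting function is reduced in its last argument because its curried form takes
values in pointed maps.
\end{proof}

\begin{corollary}[Monomial principle]\label{cor:monomials}
Let $N=n_1+\dots+n_r$ and let $M$ be an H-space which is an $N$-type. Suppose
that $F,F':K(G_1,n_1)\times\dots\times K(G_r,n_r)\to M$ are reduced and that
\[
  F(\bt_1\wedge g_1,\dots,\bt_r\wedge g_r)=F'(\bt_1\wedge g_1,\dots,\bt_r\wedge g_r)
\]
for all $\bt_i$ and $g_i$. Then $F$ and $F'$ are homotopic.
\end{corollary}
\begin{proof}
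Substituting $t\wedge x$ for an argument in $K(G_i,n+1)$ turns a reduced function
on a product of degree $N$ into another such function, with one more argument. By
Proposition~\ref{prop:principle}(b), with the factors reordered as needed, it
suffices to compare $F$ and $F'$ after this substitution. After $N$
substitutions, every original argument has become a monomial.
\end{proof}

\subsection{Group structure}
\label{sec:group}

\begin{proposition}\label{prop:hspace}
Each $K(G,n)$ is an H-space.
\end{proposition}
\begin{proof}
For $n=0$ we use the addition of $G$. For $n\geq2$ we have $n\leq 2(n-1)$, so
(B2) applies with $f=g=\mathsf{id}$.

For $n=1$, let $P(y)$ be the set of homomorphisms $G\to(y=y)$, where $y:K(G,1)$.
Transport along $\sigma g$ acts on $P(0)$ by conjugation, so it fixes
$\sigma:P(0)$, as $G$ is abelian. Lemma~\ref{lem:elim}(a) gives $\rho_y:P(y)$
with $\rho_0=\sigma$. Applying Lemma~\ref{lem:elim}(b) to $\rho_y$ gives a
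pointed map $(-)+y:K(G,1)\pto(K(G,1),y)$. Its pointedness is the law $0+y=y$. The
uniqueness in that lemma gives $x+0=x$.
\end{proof}

From now on, $K(G,0)$ carries the addition of $G$, and for $n\geq1$ we fix
\emph{any} H-space structure on $K(G,n)$. The map $(-)+v$ is an equivalence for
every $v$. For $n\geq 1$ this is because it is one for $v=0$ and $K(G,n)$ is
connected. Let $u-v$ be the preimage of $u$ under this map, and put $-v:=0-v$.
Then $(-v)+v=0$, and $u-v=0$ if and only if $u=v$.

\begin{corollary}[Degree count]\label{cor:count}
Let $Z$ be a product of degree greater than $N$. Two functions
$F,F':Z\to K(G,N)$ which agree whenever one of their arguments is $0$ are
homotopic.
\end{corollary}
\begin{proof}
Their difference is reduced, so it vanishes by
Proposition~\ref{prop:principle}(a).
\end{proof}

\begin{proposition}\label{prop:group}
Addition on $K(G,n)$ is commutative and associative. For $s,t:\Sone$ and
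$x,y:K(G,n)$, we have
\[
  t\wedge(x+y)=t\wedge x+t\wedge y,\qquad (s+t)\wedge x=s\wedge x+t\wedge x.
\]
\end{proposition}
\begin{proof}
In each of the four identities, the two sides agree when any one variable is $0$.
The domains have degrees $2n$, $3n$, $2n+1$ and $n+2$, and the codomains have
degrees $n$, $n$, $n+1$ and $n+1$. Corollary~\ref{cor:count} therefore proves the
last identity for all $n$, and the others for $n\geq1$. For $n=0$, the first two
hold in $G$. The third follows from Lemma~\ref{lem:circle}(a,b), since $\sigma$
is then a homomorphism.
\end{proof}

This proves Theorem~\ref{thm:main}(i). As usual, it follows that $-(-x)=x$ and
$t\wedge(-x)=-(t\wedge x)$. We can now derive the sign rule. Here and below we
leave transport along equalities of natural numbers, such as $n+m=m+n$, implicit.
Such equalities are unique, and by path induction transport along them commutes
with our operations.

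\begin{proposition}[Sign rule]\label{prop:sign}
For $s,t:\Sone$ and $x:K(G,n)$, we have $s\wedge t\wedge x=-(t\wedge s\wedge x)$.
Hence, for $\bs:(\Sone)^n$, $\bt:(\Sone)^m$ and $g:G$,
\[
  \bs\wedge\bt\wedge g=(-1)^{nm}\,\bt\wedge\bs\wedge g.
\]
\end{proposition}
\begin{proof}
The function $(s,t)\mapsto s\wedge t\wedge x$ is reduced, so
$t\wedge t\wedge x=0$ for all $t$ by Lemma~\ref{lem:circle}(c). Using this three
times, together with Proposition~\ref{prop:group}, we get
\[
  0=(s+t)\wedge(s+t)\wedge x=s\wedge t\wedge x+t\wedge s\wedge x.
\]
Moving $\bs$ past $\bt$ takes $nm$ exchanges of adjacent variables. Each
contributes a sign, which moves to the front since $t\wedge(-x)=-(t\wedge x)$.
\end{proof}

\subsection{The cup product with group coefficients}
\label{sec:cupgroup}

A homomorphism $\phi:G\to H$ induces pointed maps $\phi_*:K(G,n)\pto K(H,n)$ by
recursion on $n$. We start from $\phi$ and use
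Proposition~\ref{prop:principle}(c) to set $\phi_*(t\wedge x)=t\wedge\phi_*(x)$.
The additivity required in the first step holds by Proposition~\ref{prop:group}.
Thus
\begin{equation}\label{eq:functor}
  \phi_*(\bt\wedge g)=\bt\wedge\phi(g).
\end{equation}
The maps $\phi_*$ are additive, by Corollary~\ref{cor:count} when $n\geq1$, and
so they commute with signs.

\begin{proposition}\label{prop:cup}
Let $(a,b)\mapsto ab$ be a bilinear map $G_1\times G_2\to H$. For all
$n,m\geq 0$, there is a reduced function
$\smile\,:K(G_1,n)\times K(G_2,m)\to K(H,n+m)$, unique up to homotopy, with
\begin{equation}\label{eq:cup}
  (\bs\wedge a)\smile(\bt\wedge b)=\bs\wedge\bt\wedge ab.
\end{equation}
These functions satisfy $(t\wedge x)\smile y=t\wedge(x\smile y)$.
\end{proposition}
\begin{proof}
Uniqueness is Corollary~\ref{cor:monomials}. For existence, we fix $m$ and
recurse on $n$. For $n=0$, let $a\smile y:=(b\mapsto ab)_*(y)$. This is pointed
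in $y$ and satisfies~\eqref{eq:cup} by~\eqref{eq:functor}. The identities
\[
  0\smile y=0,\qquad (a+a')\smile y=a\smile y+a'\smile y
\]
compare pointed functions of $y$. They hold for monomials $y$, because
$\bt\wedge(-)$ is pointed and additive. By Corollary~\ref{cor:monomials}, they
hold for all $y$.

Given the product for $n$, the function $h(t,x,y):=t\wedge(x\smile y)$ is
reduced, and it is additive in $x$ if $n=0$.
Proposition~\ref{prop:principle}(c) yields a reduced product for $n+1$ with
$(t\wedge x)\smile y=t\wedge(x\smile y)$. Equation~\eqref{eq:cup} for $n+1$
follows from the one for $n$.
\end{proof}

The cup product of Theorem~\ref{thm:main}(ii) is the case $ab:=a\otimes b$.
Law~\eqref{law:zero} says that it is reduced. Law~\eqref{law:loop} follows by
applying $\partial$ to the last claim of Proposition~\ref{prop:cup}, using
Lemma~\ref{lem:circle}(a) and~\eqref{eq:partial}. The next two propositions
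complete the proof of~(ii).

\begin{proposition}\label{prop:distr}
For any bilinear map, the product $\smile$ satisfies the distributive
laws~\eqref{law:left} and~\eqref{law:right}.
\end{proposition}
\begin{proof}
If $n\geq1$, then $2n+m>n+m$, and~\eqref{law:left} follows from
Corollary~\ref{cor:count}. If $n=0$, we fix $x$ and $x'$ and check it on
monomials $y$, as in the previous proof. Law~\eqref{law:right} is proved in the
same way, with the roles of the two factors exchanged.
\end{proof}

\begin{proposition}\label{prop:laws}
The cup product satisfies associativity~\eqref{law:assoc} and graded
commutativity~\eqref{law:comm}.
\end{proposition}
\begin{proof}
Both sides of each law are reduced, and domain and codomain have the same degree.
By Corollary~\ref{cor:monomials}, it suffices to consider monomials
$x=\br\wedge a$, $y=\bs\wedge b$ and $z=\bt\wedge c$. By~\eqref{eq:functor}
and~\eqref{eq:cup}, both sides of~\eqref{law:assoc} are then
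$\br\wedge\bs\wedge\bt\wedge(a\otimes(b\otimes c))$. For~\eqref{law:comm},
Proposition~\ref{prop:sign} gives
\[
  x\smile y=\br\wedge\bs\wedge(a\otimes b)
  =(-1)^{nm}\,\bs\wedge\br\wedge\tau(b\otimes a)
  =(-1)^{nm}\,\tau_*(y\smile x).\qedhere
\]
\end{proof}

\subsection{The cup product with ring coefficients}
\label{sec:cupring}

Let $R$ be a ring, with multiplication $\mu:R\otimes R\to R$. The composite
$\mu_*\circ{\smile}:K(R,n)\times K(R,m)\to K(R,n+m)$ is reduced and
satisfies~\eqref{eq:cup} for the multiplication of $R$. It is therefore the
product which Proposition~\ref{prop:cup} assigns to this bilinear map, and we
denote it by $\smile$ as well.

\begin{proposition}\label{prop:ring}
This product is distributive and associative, and $1:K(R,0)$ is a two-sided unit.
If $R$ is commutative, then $x\smile y=(-1)^{nm}(y\smile x)$.
\end{proposition}
\begin{proof}
Distributivity is Proposition~\ref{prop:distr}. The other laws compare reduced
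functions, so we check them on monomials. By~\eqref{eq:cup} and
Proposition~\ref{prop:sign}, they follow from $(ab)c=a(bc)$, $1a=a=a1$ and
$ab=ba$, respectively.
\end{proof}

This proves Theorem~\ref{thm:main}(iii).

\subsection{Agreement with the original operations}
\label{sec:agreement}

This subsection is needed only to see that the laws above also hold for the
particular operations defined in~\cite{LM}.

\begin{proposition}
The addition, negation, induced maps and cup product of~\cite{LM} are homotopic
to those defined here.
\end{proposition}
\begin{proof}
In degree $0$ the first three are the same by definition. For $n\geq 1$, their
addition is constructed as an H-space structure, and any two such additions are
homotopic by Corollary~\ref{cor:count}.

Their negation $\nu$, induced maps $\phi_n$ and product $\smile'$ are pointed in
each argument, and $a\smile' y$ for $a:G_1$ is induced by $a\otimes(-)$. In
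positive degrees, they send point constructors to basepoints or poles, and their
clauses for $\ell$ and $\merid$ give
\[
  \Omega\nu(\sigma x)=(\sigma x)^{-1},\qquad
  \Omega\phi_{n+1}(\sigma x)=\sigma(\phi_n x),\qquad
  \Omega((-)\smile' y)(\sigma x)=\sigma(x\smile' y)
\]
whenever $x$ has degree $0$ or is of the form $|x'|$. By~\eqref{eq:partial} and
Lemma~\ref{lem:circle}(a,b), for such $x$ we get
\[
  \nu(t\wedge x)+t\wedge x=0,\qquad
  \phi_{n+1}(t\wedge x)=t\wedge\phi_n x,\qquad
  (t\wedge x)\smile' y=t\wedge(x\smile' y).
\]
Every monomial is such an $x$, since the formulas for $\sigma$ and $\wedge$ make
sense before truncation. The three operations thus agree with ours on monomials,
and Corollary~\ref{cor:monomials} applies.
\end{proof}

\section{Cohomology}
\label{sec:cohomology}

For a type $X$, let $H^n(X,G):=\lVert X\to K(G,n)\rVert_0$. Addition, negation
and the cup product are defined pointwise on representatives; for instance,
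$|f|\smile|g|:=|u\mapsto f(u)\smile g(u)|$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
An equation between cohomology classes is a proposition, so we may assume that
all classes are given by representatives. By function extensionality, each law in
(i)--(iii) then yields the same law for classes. The unit is the class of the
constant function $1$. Extending the product bilinearly to
$H^*(X,R):=\bigoplus_{n}H^n(X,R)$ gives a graded ring, which is graded
commutative if $R$ is commutative.
\end{proof}

\section{Related and future work}
\label{sec:related}

In~\cite{LM}, associativity is proved by nested inductions on the three degrees.
Graded commutativity is proved by an induction on $n+m$ with several cases. It
uses a cube filling to show that transposing a square inverts an element of a
double loop space, and then tracks signs along a chain of equations between
$2$-paths. Corollary~\ref{cor:monomials} and Proposition~\ref{prop:sign} replace
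these arguments. The proof in~\cite{LM} also uses the equivalence
$K(G,n)\simeq\Omega K(G,n+1)$, which we do not need.

The closest alternative is that of Wärn~\cite[Section~4.3]{Warn23}. Using a
construction similar to one of Christensen and Scoccola~\cite{CS}, he
characterises the cup product as the bipointed map whose iterated looping is a
given bilinear map. The monomial principle is a counterpart of this uniqueness
statement, with circle variables in place of iterated loops. Wärn's treatment of
the laws is a sketch. Graded commutativity is reduced to the claim, not proved
there, that the two ways of looping a bipointed map differ by a sign, which is
again a comparison in a double loop space. Here that step is replaced by
polarisation. Brunerie's original approach was completed by
Ljungström~\cite{Smash}, through the symmetric monoidal structure of the smash
product. More recent work on Steenrod squares~\cite{LW} and on the Serre spectral
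sequence~\cite{Kryazhev} builds on the product of~\cite{LM}.

Several of our ingredients are borrowed. The recursion in
Proposition~\ref{prop:cup} is that of~\cite{BLM,LM}, restated in terms of
$\wedge$. So is the joint use of Lemma~\ref{lem:cavallo} and the truncatedness of
pointed mapping types, for which see also~\cite{BDR}. Coherences for functions of
several variables are avoided in a similar spirit in~\cite{Smash}. The addition
on $K(G,1)$ is from~\cite{LF14}, and Corollary~\ref{cor:count} is a many-variable
form of the connectivity arguments used for the additive and distributive laws
in~\cite{Brunerie16,BLM,LM}. Lemma~\ref{lem:circle}(c) is essentially the path
called $\mathsf{kill}\text{-}\Delta$ in~\cite{LM}, where it is used to compute
products on the Klein bottle and the real projective plane. That an alternating
bilinear map is antisymmetric is classical. What we believe to be new in HoTT is
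the reduction of the ring laws to products of circles, which allows that
classical argument to supply the sign.

We have reproved only the ring structure. The Eilenberg-Steenrod axioms, the
exact sequences and the computations in~\cite{LM} are not treated here. Our proof
has not been formalised, and it would be interesting to see how the resulting
proof terms behave in Cubical Agda.

\end{document}
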